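\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\def\setZ{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Rem}{Remark}

\begin{document}

\title[Differences and multiple sums]{Differences and multiple sums: from a tower to a factorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_k$ be the infimum of $\log|kA|/\log|A-A|$ over finite sets of integers. Ruzsa proved that
$1-2^{-k}\le\alpha_k<1$, with a saving of tower type in the upper estimate. We show that
$\alpha_k\le 1-(120k\log k)^{-k}$. We also improve the upper bound for $\alpha_2$, and prove Ruzsa's conjecture that $|kA|$ can
exceed $|A-A|^{k/2}$ for every $k$.
\end{abstract}

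\maketitle

\section{Introduction}

We study how small the set $kA$ of sums of $k$ elements of $A$ can be when the difference set $A-A$ is large.
(The dilate $\{ka: a\in A\}$ is denoted by $k\cdot A$, and the group of residues modulo $q$ by $\setZ_q$.)

For two summands, Freiman and Pigaev \cite{fp} showed that $|2A|\ge|A-A|^{3/4}$. Hennecart, Robert and Yudin \cite{hry}
used the lattice points of a simplex to show that $3/4$ cannot be replaced by anything above
$\log2/\log(1+\sqrt2)=0.7864\ldots$. Their example is still given as the record in \cite{ggtw}.

For general $k$ the subject begins with Haight \cite{haight}, who found sets $A\subset\setZ_q$ with $A-A=\setZ_q$ for which $kA$ misses a long
interval. Ruzsa \cite{ruzsa} developed this idea into a power saving, $|kA|<|A-A|^{1-\gamma_k}$, and observed that
$\gamma_k$ cannot exceed $2^{-k}$. In his construction the modulus is exponentiated once for each summand, so $1/\gamma_k$ is a tower.
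Nathanson \cite{nathanson}, Mili\'cevi\'c \cite{milicevic}, Kravitz \cite{kravitz} and Pebody \cite{pebody} carried the method over to
other groups and other expressions, and Kravitz asks for estimates of the resulting exponents. I know of no earlier improvement on the tower.

We show that one can take $\gamma_k=k^{-(1+o(1))k}$. This determines $\log(1/\gamma_k)$, for the best $\gamma_k$, up to a factor $O(\log k)$.

Three ingredients come from \cite{ruzsa}. The set has the form $\{\varphi(x),\,x+\varphi(x)\}$. Each coordinate is designed to cancel
one pattern of coincidences among the summands. And such a pattern can be refined at most $k-1$ times, a point made explicit in \cite{pebody}.
What is new is the organization of the coordinates. We place them on a forest, so that each consults fewer than $k$ binary digits
of the others, and we make $k$ of them vanish at once, so that a small prime can serve for all.

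Section \ref{double} improves the example of \cite{hry}. In Section \ref{other} we turn to sets with many sums and few differences, and settle
the last two problems of \cite{ruzsa}.

\section{The main results}

Write
\[ \alpha_k=\inf\frac{\log|kA|}{\log|A-A|},\qquad F_k(q)=\min\{|kA|: A\subset\setZ_q,\ A-A=\setZ_q\}, \]
the infimum being over finite sets of at least two integers. By \cite[Theorem 2.1]{ruzsa} this is the constant called $\alpha_k$ there, and
$\log F_k(q)/\log q\to\alpha_k$. We may use sets $A\subset\setZ^d$ as well, since some linear map $\setZ^d\to\setZ$ is injective on both
$kA$ and $A-A$. Logarithms are natural unless a base is shown.

\begin{Th}\label{main}
Let $k\ge2$ and $L_k=(120k\log k)^k$.
\begin{description}
\item[(a)] We have $\alpha_k\le1-1/L_k$.
\item[(b)] For every integer $q\ge e^{L_k}$ we have $F_k(q)<q^{1-1/L_k}$.
\end{description}
\end{Th}

In the opposite direction, every finite set in a commutative group satisfies
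\begin{equation}\label{lower}
|kA|\ge|A-A|^{1-2^{-k}},
\end{equation}
see \cite[Section 4]{ruzsa}. Thus
\begin{equation}\label{gap}
k\log2\le\log\frac1{1-\alpha_k}\le(1+o(1))\,k\log k .
\end{equation}
We also learn, up to a triple logarithm, how many summands a given modulus allows.

\begin{Cor}\label{threshold}
For large $q$ let $K(q)$ be the largest $k$ such that $F_k(q)\le q/2$. Then
\[ (1-o(1))\frac{\log\log q}{\log\log\log q}\le K(q)\le\log_2\log_2q . \]
\end{Cor}

I have not been able to close the gap in \eqref{gap}, or to improve \eqref{lower}.

\begin{Prob}
Is there a constant $c>0$ such that $1-\alpha_k\ge c^k$ for all $k$?
\end{Prob}

\begin{Conj}
There is not, and the right side of \eqref{gap} has the true order of magnitude.
\end{Conj}

For $k=2$ a different construction does much better than Theorem \ref{main}. It shows that the simplex is not extremal.

\begin{Th}\label{two}
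There is a finite set of integers with $|A-A|>|2A|^{1.2725}$. In particular, $\alpha_2<0.7859$.
\end{Th}

\section{A forest and its size}

Fix integers $k\ge2$ and $b\ge1$. A \emph{type} is a pair $(u,v)$ of nonnegative integers, not both zero.
We define a rooted forest $T$. Each vertex carries an ordered \emph{list} of types
\[ (u_1,v_1),\ldots,(u_m,v_m),\qquad\sum_{i=1}^m(u_i+v_i)=k, \]
and a \emph{counter} $s\in\{0,\ldots,k-1\}$.

There are $k+1$ roots. They have counter $0$, and their lists consist of the single type $(u,k-u)$, $0\le u\le k$.
A vertex with the list above and counter $s$ has the following children.

\emph{Waiting.} If $s<k-1$, there is one child with the same list and counter $s+1$.

\emph{Splitting.} There is one child for each choice of an index $i\le m$, an ordered decomposition
\[ (u_i,v_i)=(u',v')+(u'',v'') \]
into two types, and a \emph{place} $h\in\{1,\ldots,b\}$. Its list is obtained by replacing $(u_i,v_i)$ with the two consecutive entries
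$(u',v'),(u'',v'')$. Its counter is $s$.

A list has at most $k$ entries. Hence a path from a root has at most $k-1$ splitting steps, as well as at most $k-1$ waiting steps, and $T$ is finite.

\begin{Lemma}\label{size}
The number $n$ of vertices of $T$ satisfies
\[ n\le8^k(k-1)!\,b^{k-1}\le8(4kb)^{k-1}. \]
\end{Lemma}

\begin{proof}
The \emph{cuts} of a list are the partial sums $\sum_{i\le j}(u_i+v_i)$, $1\le j<m$. A splitting step keeps the old cuts and
adds a new one from $\{1,\ldots,k-1\}$.

For a vertex $t$, consider the path from its root to $t$ and record the following data.
\begin{enumerate}
\item Which steps wait and which split. This is a binary word of length at most $2k-2$, so there are fewer than $4^k$ possibilities.
\item The cuts, in the order of their appearance. Given (1), there are at most $(k-1)!$ possibilities.
\item The places used in the splitting steps. Given (1), there are at most $b^{k-1}$ possibilities.
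\item The word $0^{u_1}1^{v_1}\ldots0^{u_m}1^{v_m}$ formed from the list of $t$. There are at most $2^k$ possibilities.
\end{enumerate}
The list at any vertex of the path can be recovered: divide the word (4) at the cuts made so far, and count the zeros and ones in each piece.
So the data determine the root and every step, and therefore $t$. This gives the first inequality. The second follows from $(k-1)!\le(k/2)^{k-1}$.
\end{proof}

\section{The construction}

We first work in a vector space that has one coordinate for each vertex of $T$.

\begin{Lemma}\label{vectors}
Let $p$ be a prime, $k<p\le2^b$. There are a set $A\subset\setZ_p^n$ and a family $\mathcal Z$ of at most $n$ sets, each consisting of $k$ coordinates,
such that $A-A=\setZ_p^n$ and every element of $kA$ vanishes on all coordinates of some $Z\in\mathcal Z$.
\end{Lemma}

\begin{proof}
Write the elements of $V=\setZ_p^n$ as $x=(x_t)_{t\in T}$. The \emph{digits} of a residue are the $b$ binary digits of its
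least nonnegative representative. Distinct residues differ in some digit.

To each vertex $t$, whose list has $m$ entries, we attach an ordered partition of $V$ into \emph{cells} $C_1(t),\ldots,C_m(t)$.
At a root the only cell is $V$. The waiting child of $t$ has the same cells as $t$. For a splitting child of $t$ with index $i$ and place $h$, we
replace $C_i(t)$ by the two consecutive cells
\[ \{x\in C_i(t):\text{digit $h$ of $x_t$ is }0\},\qquad\{x\in C_i(t):\text{digit $h$ of $x_t$ is }1\}. \]

Define $\varphi:V\to V$ as follows. If the list of $t$ is $(u_1,v_1),\ldots,(u_m,v_m)$, put
\[ \varphi(x)_t=-\frac{v_i}{u_i+v_i}\,x_t\qquad\text{for }x\in C_i(t). \]
The denominator is invertible modulo $p$, because $1\le u_i+v_i\le k<p$. Let
\[ A=\{\varphi(x)+\varepsilon x:\ x\in V,\ \varepsilon\in\{0,1\}\}. \]
Then $A-A=V$.

Take an element of $kA$, and fix a representation
\[ z=\sum_{j=1}^k\bigl(\varphi(x^{(j)})+\varepsilon_jx^{(j)}\bigr). \]
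For a vertex $t$ let $J_i(t)=\{j:x^{(j)}\in C_i(t)\}$. We say that $t$ \emph{fits} if, for every $i$, the set $J_i(t)$ has exactly
$u_i$ elements with $\varepsilon_j=0$ and exactly $v_i$ elements with $\varepsilon_j=1$. One of the roots fits, and the waiting child of a fitting vertex fits.

We claim that \emph{if $t$ fits and $z_t\ne0$, then some splitting child of $t$ fits.} Indeed,
\[ z_t=\sum_{i=1}^m\ \sum_{j\in J_i(t)}\Bigl(\varepsilon_j-\frac{v_i}{u_i+v_i}\Bigr)x^{(j)}_t . \]
As $t$ fits, the coefficients in each inner sum add up to $v_i-v_i=0$. So for some $i$ the residues $x_t^{(j)}$, $j\in J_i(t)$, are not all equal.
Choose a place $h$ at which two of them have different digits. This digit divides $J_i(t)$ into two nonempty parts. Let $(u',v')$ count the indices
with $\varepsilon_j=0$ and with $\varepsilon_j=1$ in the part with digit $0$, and let $(u'',v'')$ do the same for digit $1$.
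These are types with sum $(u_i,v_i)$, and the child given by $i$, this decomposition and $h$ fits. The claim is proved.

Now walk down the forest, starting at the fitting root. At a vertex $t$ with $z_t\ne0$, go to a fitting splitting child. At a vertex with $z_t=0$,
go to the waiting child if there is one, and otherwise stop. All the vertices visited fit.

Since $T$ is finite, the walk stops. Its last vertex $t$ has counter $k-1$, and $z_t=0$. Let $Z(t)$ consist of $t$ and of the $k-1$ vertices from which
the path to $t$ takes a waiting step. Then $z$ vanishes on $Z(t)$. The set $Z(t)$ depends only on $t$, so we may take for $\mathcal Z$ the family of
the sets $Z(t)$, over all vertices with counter $k-1$.
\end{proof}

\begin{Rem}
A single vanishing coordinate would bound the density of $kA$ by $n/p$, and we would need $p>n$. Waiting improves the bound to $n/p^k$, so
$p$ can be a power of $k$ in size and $b=O(\log k)$. The main cost that remains is the factor $(k-1)!$ in Lemma \ref{size}, which records
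the order in which the summands separate.
\end{Rem}

\section{From vectors to integers}

An embedding that prevents all carries would lose a factor exponential in $n$, far more than we have gained. We therefore allow carries.
They cost something only at the $k$ vanishing coordinates and at the top.

\begin{Lemma}\label{integers}
Let $p$ be a prime, $2k<p\le2^b$. There is a finite set $B$ of integers such that
\[ B-B\supset\{0,1,\ldots,p^n-1\},\qquad|kB|\le n(2k+1)^{k+1}p^{n-k}. \]
\end{Lemma}

\begin{proof}
Take $A$ and $\mathcal Z$ from Lemma \ref{vectors}, number the coordinates from $0$ to $n-1$, and put
\[ B=\Bigl\{\sum_{t=0}^{n-1}y_tp^t:\ 0\le y_t<2p,\ (y_t\bmod p)_t\in A\Bigr\}. \]
Consider a number $\sum x_tp^t$ with $0\le x_t<p$. Since $A-A=\setZ_p^n$, there is a vector $y$ with $0\le y_t<p$ such that both $y$ and $y+x$
reduce to elements of $A$. Then $\sum y_tp^t$ and $\sum(y_t+x_t)p^t$ lie in $B$, which proves the first assertion.

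An element of $kB$ has the form $\sum y_tp^t$, where $0\le y_t<2kp$, and $p\mid y_t$ for all $t$ in some $Z\in\mathcal Z$. Define carries $c_t$ and
remainders $d_t$ by
\[ c_0=0,\qquad y_t+c_t=d_t+pc_{t+1},\qquad0\le d_t<p. \]
If $c_t\le2k$, then $y_t+c_t<(2k+1)p$. Hence $0\le c_t\le2k$ for every $t$, by induction. Our element equals
\[ \sum_{t=0}^{n-1}d_tp^t+c_np^n, \]
and $d_t=c_t$ for $t\in Z$. There are at most $n$ choices for $Z$, at most $2k+1$ for $c_n$ and for each $d_t$ with $t\in Z$, and at most $p$ for each other $d_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b=\lfloor20\log_2k\rfloor$, and by Bertrand's postulate choose a prime $2^{b-1}<p<2^b$. For $k\ge2$ we have $k^{18}\ge160000\log_2k\ge8000b$, so
\[ p>k^{20}/4\ge2000k^2b. \]
Using Lemma \ref{size}, together with $8(2k+1)^2\le200^{k-1}$ and $2k+1\le5k/2$, we get
\begin{align*}
n(2k+1)^{k+1}&\le8(2k+1)^2\bigl(4kb(2k+1)\bigr)^{k-1}\\
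&\le(2000k^2b)^{k-1}<p^{k-1}.
\end{align*}
Thus the set of Lemma \ref{integers} satisfies $|B-B|\ge p^n$ and $|kB|\le p^{n-1}$, whence $\alpha_k\le1-1/n$. Moreover
\begin{equation}\label{nb}
nb\le8b(4kb)^{k-1}\le(4kb)^k\le L_k,
\end{equation}
since $4b\le80\log_2k<120\log k$. This proves (a).

For (b) put $Q=p^n$. By \eqref{nb} we have $Q<2^{nb}<q$. Choose $r\ge1$ with $Q^r\le q<Q^{r+1}$, let $l=\lceil q/Q^r\rceil\le2q/Q^r$, and consider
\[ A'=B+Q\cdot B+\ldots+Q^{r-1}\cdot B+Q^r\cdot\{0,\ldots,l-1\}. \]
Its difference set contains every integer in $[0,lQ^r)$, and hence meets every residue class modulo $q$. Since $2k\le\sqrt p$,
\[ |kA'|\le(Q/p)^r\,kl\le2kq\,p^{-r}\le q\,p^{-r/2}. \]
Finally $p^{r/2}\ge p^{(r+1)/4}>q^{1/(4n)}$, and $4n\le nb\le L_k$. The image of $A'$ in $\setZ_q$ is the required set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $F_k(q)\le q/2$, then \eqref{lower} gives $2^k\le\log_2q$. For the other estimate fix $0<\varepsilon<1$ and let
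\[ k=\lfloor(1-\varepsilon)\log\log q/\log\log\log q\rfloor. \]
For large $q$ we have $L_k\le\log q$, so Theorem \ref{main}(b) gives $F_k(q)<q/e$.
\end{proof}

\section{Double sums}\label{double}

Here we prove Theorem \ref{two}. We keep the simplex of \cite{hry}, but take the coordinates from a proper subsemigroup of the nonnegative integers.
I recall digit sets of this kind from computer searches for the related constant of Gyarmati, Hennecart and Ruzsa \cite{ghr}, and do not claim the device as new.

\begin{proof}[Proof of Theorem \ref{two}]
Let
\[ M=\{0,4,5,8,9,10\}\cup\{12,13,14,\ldots\} \]
be the semigroup generated by $4$ and $5$, with zero. We define $a:\setZ\to M$ so that $g=a(g)-a(-g)$ for all $g$. For $g\in M$ put $a(g)=g$ and $a(-g)=0$.
For the six other positive integers use
\begin{gather*}
1=5-4,\qquad2=10-8,\qquad3=8-5,\\
6=10-4,\qquad7=12-5,\qquad11=15-4.
\end{gather*}
For $0<x,y<1$ write
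\begin{align*}
S(x)&=\sum_{m\in M}x^m=1+x^4+x^5+x^8+x^9+x^{10}+\frac{x^{12}}{1-x},\\
D(y)&=\sum_{g\in\setZ}y^{a(g)+a(-g)}\\
&=2S(y)-1+2(y^9+y^{13}+y^{14}+y^{17}+y^{18}+y^{19}).
\end{align*}
Take $\theta=1.2725$, $x=0.85$ and $y=x^\theta$. Then $y>0.81317$ and $S(x)<3.61498$, and substitution gives
\begin{equation}\label{num}
D(y)>D(0.81317)>5.1311>5.1309>S(x)^\theta.
\end{equation}

Choose integers $g_1,\ldots,g_d$ independently, each taking the value $g$ with probability $y^{a(g)+a(-g)}/D(y)$. The variables $a(g_i)$ and $a(-g_i)$ have the same
mean $\mu$ and finite variance. Put
\[ A=\{(m_1,\ldots,m_d)\in M^d:\ m_1+\ldots+m_d\le\mu d+d^{2/3}\}. \]
For large $d$, Chebyshev's inequality shows that with probability at least $1/2$ both $\sum a(g_i)$ and $\sum a(-g_i)$ are within $d^{2/3}$ of $\mu d$.
Every vector $(g_i)$ with this property belongs to $A-A$, and has probability at most $y^{2\mu d-2d^{2/3}}D(y)^{-d}$. Therefore
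\[ |A-A|\ge\tfrac12D(y)^d\,y^{-2\mu d+2d^{2/3}}. \]
The elements of $2A$ lie in $M^d$ and have coordinate sum at most $2\mu d+2d^{2/3}$, so
\[ |2A|\le S(x)^d\,x^{-2\mu d-2d^{2/3}}. \]
Since $y=x^\theta$, we obtain
\[ \frac{|A-A|}{|2A|^\theta}\ge\frac12\Bigl(\frac{D(y)}{S(x)^\theta}\Bigr)^dy^{4d^{2/3}}, \]
which tends to infinity by \eqref{num}.
\end{proof}

\section{The other side}\label{other}

We now ask for many $k$-fold sums and few differences. Write
\[ \beta_k=\inf\frac{\log|A-A|}{\log|kA|}, \]
again over finite sets of at least two integers. This agrees with the definition in \cite{ruzsa}, by Theorem 6.1 of that paper. Ruzsa proved there that
\[ \frac2k-\frac1{k^2}\le\beta_k\le\frac2k, \]
and conjectured that the second inequality is always strict, noting $k=2$ as the only case known to him. He singled out the question whether
$|4A|\le|A-A|^2$ holds for all sets. We prove the conjecture, and find that $2/k-\beta_k$ has order exactly $k^{-2}$.

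\begin{Th}\label{beta}
For every $k\ge2$,
\[ \beta_k\le\frac2k-\frac1{k(4k-3)}. \]
In particular, there are sets of integers with $|4A|>|A-A|^{2.07}$.
\end{Th}

We start from a set with almost the greatest possible number of differences, but few sums. Such sets were found by Ruzsa \cite{many} by random selection.
Cutler, Pebody and Sarkar \cite{cps} applied his method to the simplex and reached the exponent $1.7354$. The next lemma is a version of their result,
with a proof for completeness.

\begin{Lemma}\label{seed}
For arbitrarily large $N$ there is a set $B$ in some $\setZ^d$ such that
\[ |B|\le2N,\qquad|B-B|\ge N^2/2,\qquad|2B|\le N^{7/4}. \]
\end{Lemma}

\begin{proof}
Let $d$ be large and $N=\lfloor e^{0.332d}\rfloor$. Choose vectors $\xi_1,\ldots,\xi_N$ and $\eta_1,\ldots,\eta_N$ in $\setZ^d$, all coordinates being independent and equal to $m\ge0$
with probability $9\cdot10^{-m-1}$. The mean of a coordinate is $1/9$. Call a nonnegative vector \emph{typical} if its coordinate sum is within $d^{2/3}$ of $d/9$.
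Let $B$ be the set of typical vectors among those chosen.

For any $0<x<1$, there are at most $(1-x)^{-d}x^{-s}$ nonnegative integer vectors with coordinate sum at most $s$. Take $x=2/11$. As
$\log\frac{11}9+\frac29\log\frac{11}2<0.58$, we get $|2B|\le e^{0.58d}\le N^{7/4}$.

Since $\log\frac{10}9+\frac19\log10>0.36$, each typical vector has probability below $e^{-0.36d}$. A coordinate of $\xi_i-\eta_j$ equals $g$ with probability
$\frac9{11}10^{-|g|}$, and this distribution has entropy $\log\frac{11}9+\frac{20}{99}\log10>0.665$. By the law of large numbers, the following holds with probability $1-o(1)$
for a given pair $(i,j)$: both $\xi_i$ and $\eta_j$ are typical, and $\xi_i-\eta_j$ takes a value whose probability is below $e^{-0.665d}$.

Given such $\xi_i$ and $\eta_j$, the probability that another pair of indices yields the same difference is at most
\[ 2Ne^{-0.36d}+N^2e^{-0.665d}=o(1). \]
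The first term accounts for pairs that share an index with $(i,j)$, the second for the rest. So the expectation of $|B-B|$ is at least $(1-o(1))N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
Take $B\subset\setZ^d$ from Lemma \ref{seed} and let $h=\lceil N^{1/4}\rceil$. We work in a direct product that has a factor $\setZ^d$ for each two-element subset of
$\{1,\ldots,k\}$, and a factor $\setZ$ for each single index. Let $A_i$ be the product set whose component is
\begin{itemize}
\item $B$ in the factor of $\{i,j\}$, for each $j>i$;
\item $-B$ in the factor of $\{i,j\}$, for each $j<i$;
\item $\{1,\ldots,h\}$ in the factor of $i$;
\item $\{0\}$ in every other factor.
\end{itemize}
Put $A=A_1\cup\ldots\cup A_k$. The sum $A_1+\ldots+A_k$ has the component $B-B$ at every pair, so
\[ |kA|\ge|B-B|^{k(k-1)/2}h^k\gg_kN^{k(k-3/4)}. \]
In a difference $A_i-A_j$ with $i\ne j$, the component at $\{i,j\}$ is $2B$ or $-2B$. Hence
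\begin{align*}
|A_i-A_j|&=|2B|\,|B|^{2k-4}h^2\ll_kN^{2k-7/4}\qquad(i\ne j),\\
|A_i-A_i|&=|B-B|^{k-1}(2h-1)\ll_kN^{2k-7/4}.
\end{align*}
Thus $|A-A|\ll_kN^{2k-7/4}$. Letting $N\to\infty$, we conclude that
\[ \beta_k\le\frac{2k-7/4}{k(k-3/4)}=\frac2k-\frac1{k(4k-3)}. \]
For $k=4$ this bound is $25/52<1/2.07$.
\end{proof}

\begin{Prob}
Does $k^2(2/k-\beta_k)$ converge? Its limit points lie in $[1/4,1]$.
\end{Prob}

\begin{thebibliography}{99}

\bibitem{cps} J. Cutler, L. Pebody and A. Sarkar, \emph{Sums, differences and dilates}, preprint, 2024.

\bibitem{fp} G. A. Freiman and V. P. Pigaev, \emph{The relation between the invariants $R$ and $T$} (Russian), Kalinin. Gos. Univ., Moscow, 1973, 172--174.

\bibitem{ggtw} B. Georgiev, J. G\'omez-Serrano, T. Tao and A. Z. Wagner, \emph{Mathematical exploration and discovery at scale}, arXiv:2511.02864.

\bibitem{ghr} K. Gyarmati, F. Hennecart and I. Z. Ruzsa, \emph{Sums and differences of finite sets}, Funct. Approx. Comment. Math. \textbf{37} (2007), 175--186.

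\bibitem{haight} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.

\bibitem{hry} F. Hennecart, G. Robert and A. Yudin, \emph{On the number of sums and differences}, Ast\'erisque \textbf{258} (1999), 173--178.

\bibitem{kravitz} N. Kravitz, \emph{Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa}, arXiv:2606.27087.

\bibitem{milicevic} L. Mili\'cevi\'c, \emph{Small sets with large difference sets}, arXiv:1705.08760.

\bibitem{nathanson} M. B. Nathanson, \emph{The Haight--Ruzsa method for sets with more differences than multiple sums}, arXiv:1604.03015.

\bibitem{pebody} L. Pebody, \emph{The dilate rollercoaster}, arXiv:2611.00217.

\bibitem{many} I. Z. Ruzsa, \emph{Many differences, few sums}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{51} (2008), 27--38.

\bibitem{ruzsa} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

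\end{thebibliography}

\end{document}
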